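# Cost-Register Automata with Bounded Flow: Rescaling, Approximate Comparison, and Synthesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study cost register automata (CRA) over the integers with min, max, addition and subtraction. A CRA has *bounded flow* if the linear parts of its updates generate a finite monoid. This class contains the copyless CRA and the tropical weighted automata. We prove that games on these automata are scale invariant up to a computable sublinear error. It follows that containment, equivalence and synthesis, whose exact versions are undecidable, can be solved to any precision. Approximation becomes undecidable if copyless CRA are extended with any one update matrix that has infinitely many powers.

## 1. Introduction

Weighted automata (WA) and cost register automata (CRA) assign a number to each word, such as the cost of an execution. A CRA [4] is a deterministic automaton that updates a tuple of registers and never tests them. Over the tropical semirings, WA correspond to CRA with linear updates, and their equivalence problem is undecidable [10]. Alur et al. [4] hoped that forbidding copies of registers would restore decidability. Mazowiecki and Riveros [13] developed the structure theory of copyless CRA and singled out their decision problems as the main question left open. Almagor et al. [2] then proved that equivalence is undecidable even for copyless CRA with only min and increments.

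It remains to ask what can be computed approximately. Colcombet and Daviaud [6] showed that two distance automata can be compared with arbitrarily small relative error. Their method works with products of tropical matrices, so it does not cover updates that mix min with max or use subtraction. It also does not cover synthesis, where a controller and an environment produce the input together.

In this paper we solve the approximate problems for all CRA over $(\mathbb Z,\min,\max,+,-)$ with *bounded flow*. This is a decidable condition that contains both the copyless and the linear restriction, and it puts no bound on the alternation of operations.

Our structural result is a *rescaling theorem* (Theorem 1). Suppose that a player can keep the registers in a set $mZ$ for $2m$ steps. Then she can keep them within distance $\varepsilon n$ of $nZ$ for $n$ steps, provided that $m$ and $n$ exceed a computable threshold. The set $Z$ is arbitrary, and the threshold depends neither on $Z$ nor on the ratio $m/n$.

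From this we deduce that the best cost per letter that a controller can guarantee is a computable real number (Theorem 2 and Corollary 1). Approximate containment and equivalence are the case of one player (Corollary 2). We then show that the hypothesis of bounded flow cannot be relaxed by even one matrix (Theorem 3).

*Related work.* For one player and tropical WA, approximability goes back to [6], whose relative error is finer than our error $\varepsilon|w|$ when outputs are small. We know of no earlier approximation result for games on CRA whose updates combine min and max, even copyless ones. Exact thresholds are undecidable already for min-plus games [8]. Akian, Gaubert and Marchesini [1] prove that a value exists for escape-rate games with general nonexpansive maps; our concern is to compute values.

The finite monoid condition is borrowed from affine counter systems [5]. Our proof uses the doubling of variables of Crandall and Lions [7], a relative of extremal aiming [9]. When all updates are translations, the rescaling theorem is close to Vieille's weak approachability [15]. The separate treatment of directions along and across a singular subspace is inspired by work on junctions, such as [11]. None of these results is used in the proofs.

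*Organization.* Section 2 defines the automata and their games. Section 3 proves the rescaling theorem, and Section 4 derives the algorithms. Section 5 gives the undecidability result, and Section 6 lists open problems.

## 2. Preliminaries

**Cost register automata.** An *expression* is built from registers and integer constants using $\min,\max,+,-$. A CRA $\mathcal A$ is a complete deterministic automaton with states $Q$, initial state $q_0$, and $k$ registers with initial values $x_0\in\mathbb Z^k$. Each transition $e$ assigns an expression to each register, simultaneously. Each state $q$ has an output expression $\mu(q)$. The value $\mathcal A(w)$ is the output in the configuration reached on $w$. We consider only finite values. A tropical zero held in a register can be recorded in the state, as in [13, Lemma 2].

**Bounded flow.** The update of $e$ defines a continuous piecewise affine map $F_e:\mathbb R^k\to\mathbb R^k$. That is, there are finitely many rational hyperplanes, called *walls*, such that $F_e$ has the form $x\mapsto Mx+o$ on each component, or *cell*, of their complement. We call $M$ a *linear part* and $o$ an *offset*.

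A CRA has *bounded flow* if the linear parts of all its updates generate a finite monoid $\mathcal M$. This property is decidable [12], and $\mathcal M$ can then be enumerated. Output expressions are unrestricted. Bounded flow is preserved by the product of automata.

**Example 1.** In a copyless CRA, every linear part has at most one nonzero entry in each column, equal to $\pm1$. Such matrices form a finite monoid. Hence copyless CRA have bounded flow, even if absolute values are also allowed.

**Example 2.** If the updates use only min, max and addition of constants, every linear part has at most one nonzero entry in each row, equal to $1$. Hence these CRA have bounded flow, however much they copy. They include min-plus and max-plus WA. Read from right to left, they also include alternating WA with the max semantics of [3].

**Example 3.** Let $a$ perform $y:=y+1$, and let $\#$ perform
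$$(x,z,y):=(\min(x,z)+y,\ \max(x,z),\ 0).$$
With output $\max(x,z)$, this CRA computes the completion time of the greedy schedule on two machines, where each block of $a$'s is a job. It belongs to neither class above, but its linear parts satisfy the column condition of Example 1.

**Arenas.** The induction in Section 3 needs slightly more general objects. An *arena* is a finite directed multigraph with vertex set $Q$, divided between two players, Eve and Adam. Every vertex has an outgoing edge. Every edge $e$ carries a continuous piecewise affine map $F_e:\mathbb R^k\to\mathbb R^k$ with rational coefficients, and all linear parts lie in a given finite monoid $\mathcal M$.

One coordinate $t$ is a *clock*: $t(F_e(x))=t(x)+1$ for all $e$ and $x$. A CRA with bounded flow becomes an arena once we divide its states and add a clock with initial value $0$.

For a path $u$, let $F_u$ be the composition of the maps along $u$. For $\alpha>0$, put
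$$F_u^\alpha(x)=\alpha F_u(x/\alpha).$$
We measure distances in the norm $\|x\|=\max_{M\in\mathcal M}|Mx|_\infty$, which satisfies $|t(x)|\le\|x\|$. Let $B\ge1$ bound the norms of all offsets.

**Lemma 1.** *For all paths $u$, edges $e$, and $\alpha,\beta\in(0,1]$:*

1. $\|F_u^\alpha(x)-F_u^\alpha(x')\|\le\|x-x'\|$;
2. $\|F_u^\alpha(x)\|\le\|x\|+B\alpha|u|$ *and* $t(F_u^\alpha(x))=t(x)+\alpha|u|$;
3. $\|F_e^\alpha(x)-F_e^\beta(x)\|\le B$.

*Proof.* We have $\|Mx\|\le\|x\|$ for $M\in\mathcal M$. Cutting a segment at the walls gives (1). On the closure of each of its cells, $F_e^\alpha(x)=Mx+\alpha o$, which gives (2). Finally, $\alpha\mapsto F_e^\alpha(x)$ is continuous and piecewise affine, and its slopes are offsets. This gives (3). ∎

We use part (1) throughout without further comment.

**Strategies and values.** A *strategy* from $q$ is a nonempty prefix-closed set of paths starting in $q$. A path of the set that ends at the player's own vertex must have at least one extension by an edge in the set. A path that ends at the opponent's vertex must have all of them.

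For $u\in\sigma$, the *residual* $\{u':uu'\in\sigma\}$ is again a strategy. A strategy $\sigma$ of Eve and a strategy $\tau$ of Adam from the same vertex share a path of every length. A pair $(u,v)\in\sigma\times\tau$ is *matched* if $u$ and $v$ end in the same vertex.

For a CRA with divided states, define
$$\operatorname{val}(\mathcal A)=\sup_\sigma\ \liminf_{n\to\infty}\ \min_{w\in\sigma,\,|w|=n}\frac{\mathcal A(w)}n,
\qquad
\operatorname{mp}(\mathcal A)=\sup_\sigma\ \inf_{\omega}\ \liminf_{n\to\infty}\frac{\mathcal A(\omega_{\le n})}n.$$
Here $\sigma$ ranges over Eve's strategies from $q_0$, and $\omega$ over the infinite paths whose prefixes lie in $\sigma$. The first quantity is a uniform guarantee on finite words. The second is the usual mean-payoff value.

## 3. Structural properties of games with bounded flow

The main step is to show that opposing strategies have almost the same outcome somewhere, even when they are played at different scales.

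**Proposition 1.** *Given an arena and a rational $0<\varepsilon\le1$, one can compute $N$ with the following property. Let $\alpha,\beta\in(0,1]$, let $n\ge N$ be real, and let $(q,x)$ be a configuration. For all strategies $\sigma$ of Eve and $\tau$ of Adam from $q$, there is a matched pair $(u,v)$ with*
$$(1-\varepsilon)n\le\alpha|u|+\beta|v|\le n,\qquad \|F_u^\alpha(x)-F_v^\beta(x)\|\le\varepsilon n.$$

We call the last norm the *gap* of the pair. Because of the clock, the gap also bounds the difference between $\alpha|u|$ and $\beta|v|$.

### 3.1. Symmetries and tangent arenas

A *symmetry of rank $r$* is a family of injective rational linear maps $\iota_p:\mathbb R^r\to\mathbb R^k$, for $p\in Q$, such that
$$F_e(x+\iota_pz)=F_e(x)+\iota_{p'}z\qquad\text{for every edge }e:p\to p'.$$
The same identity then holds for each $F_e^\alpha$. Let $L_p$ be the image of $\iota_p$, fix a rational linear left inverse $\pi_p$ of $\iota_p$, and put
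$$D_p(x)=\|x-\iota_p\pi_px\|.$$
This seminorm vanishes exactly on $L_p$. We omit the subscript when it is the last vertex of the path under discussion.

Every arena has a symmetry of rank $0$. We prove Proposition 1 for arenas given with a symmetry of rank $r$, by downward induction from $r=k$. The idea is that, far from $L_p$, an arena looks like one with a larger symmetry.

Choose a finite set $\mathcal H$ of rational linear forms and a number $b\ge1$ such that:

- $\mathcal H$ is closed under negation and under $h\mapsto h\circ M$ for $M\in\mathcal M$;
- every wall has an equation $h(x)=c$ with $h\in\mathcal H$ and $|c|\le b$;
- $|h(o)|\le b$ for every $h\in\mathcal H$ and every offset $o$;
- each $D_p$ is a maximum of forms in $\mathcal H$ that vanish on $L_p$.

For a rational direction $y$ and an edge $e$, define
$$y_e=\lim_{s\to\infty}F_e(sy)/s,\qquad G_{e,y}(x)=\lim_{s\to\infty}\bigl(F_e(x+sy)-sy_e\bigr).$$
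The ray $x+sy$ eventually stays in the closure of one cell. Hence both limits exist, and $y_e=My$ for the linear part $M$ of that cell. The map $G_{e,y}$ is nonexpansive and piecewise affine. Its walls are the walls of $F_e$ parallel to $y$, and its affine pieces are pieces of $F_e$. Moreover, for $e:p\to p'$,
$$G_{e,y}(x+\iota_pz+sy)=G_{e,y}(x)+\iota_{p'}z+sy_e\qquad(z\in\mathbb R^r,\ s\in\mathbb R).$$

The *tangent arena* of $y$ has a vertex $(p,y')$, owned by the owner of $p$, for each $y'\in\mathcal My\setminus L_p$. Each edge $e:p\to p'$ gives one edge leaving $(p,y')$:

- If $y'_e\notin L_{p'}$, this edge leads to $(p',y'_e)$ and carries $G_{e,y'}$.
- Otherwise it leads to a new sink $(p,y',e)$. This edge and the loop at the sink only advance the clock.

The maps $(z,s)\mapsto\iota_pz+sy'$, used both at $(p,y')$ and at its sinks, form a symmetry of rank $r+1$. Strategies lift to the tangent arena, since there is no choice to make in a sink.

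Say that $x$ is *$(\Delta,\Delta')$-aligned with $y$* if, for all $h\in\mathcal H$,
$$h(y)>0\ \Rightarrow\ h(x)>\Delta,\qquad h(y)=0\ \Rightarrow\ h(x)\le\Delta'.$$

**Lemma 2.** *If $x$ is $(\Delta,\Delta')$-aligned with $y$ and $\Delta\ge\alpha b$, then $F_e^\alpha(x)=G_{e,y}^\alpha(x)$, and this point is $(\Delta-\alpha b,\Delta'+\alpha b)$-aligned with $y_e$.*

*Proof.* The ray $x+sy$, $s\ge0$, crosses no wall of $F_e^\alpha$. It therefore lies in the closure of one cell, where $F_e^\alpha(x')=Mx'+\alpha o$. This gives the equality, as well as $y_e=My$. For alignment, use $h(F_e^\alpha(x))=(h\circ M)(x)+\alpha h(o)$ and $h(y_e)=(h\circ M)(y)$. ∎

### 3.2. Plays away from the symmetry

The next lemma is the only place where the induction hypothesis is used. It says that two strategies can be kept together until the play comes close to a subspace $L_p$.

**Lemma 3.** *Consider an arena with a symmetry of rank $r$, and assume Proposition 1 for rank $r+1$ if $r<k$. Given a rational $0<\theta\le1$, one can compute $a\ge1$ with the following property. For all $\alpha,\beta,q,x,\sigma,\tau$ as in Proposition 1 and all $T\ge0$, there is a matched pair with*
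$$\beta|v|\le T+a,\qquad \|F_u^\alpha(x)-F_v^\beta(x)\|\le\theta\beta|v|+a,$$
*and such that $\beta|v|\ge T$ or $D(F_u^\alpha(x))\le a$.*

*Proof.* It suffices to find a matched pair with $\beta|v|\le a$ of one of two kinds:

1. $\beta|v|\ge1$ and the gap is at most $\theta\beta|v|$;
2. the gap and $D(F_u^\alpha(x))$ are both at most $a$.

Indeed, we can then repeat the construction from the point $F_u^\alpha(x)$ with the residual strategies. The gaps add up. We stop after a pair of the second kind, or once the total $\beta|v|$ reaches $T$.

Fix one rational direction for each realizable sign pattern of $\mathcal H$. Let $N_0\ge4$ be a threshold from Proposition 1, at precision $\theta/4$, for the tangent arenas of all these directions.

For each $\mathcal H_0\subseteq\mathcal H$, fix a rational projection onto the common kernel of $\mathcal H_0$. Choose $\kappa>b$ so large that each such projection changes each value $h(x)$, $h\in\mathcal H$, by at most $\kappa\max_{h_0\in\mathcal H_0}|h_0(x)|$.

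By the pigeonhole principle, there is $\ell=N_0\kappa^j$ with $0\le j\le|\mathcal H|$ such that no $|h(x)|$ lies in $(\ell,\kappa\ell]$. Project $x$ onto the common kernel of the forms with $|h(x)|\le\ell$. The other forms keep their signs. Thus $x$ is $(\kappa\ell,\ell)$-aligned with one of our fixed directions $y$.

If $y\in L_q$, then $D_q(x)\le\ell$, and the empty paths form a pair of the second kind. This always happens when $r=k$.

Otherwise, apply Proposition 1 in the tangent arena of $y$, from $((q,y),x)$ and with $n=\ell$. We obtain a matched pair with $3\ell/4\le\alpha|u|+\beta|v|\le\ell$ and gap at most $\theta\ell/4$. The clock gives $\beta|v|\ge\ell/4$. Since $\kappa>b$, Lemma 2 applies to every step of both paths, up to and including an edge into a sink. Before such an edge, the two arenas therefore compute the same points.

If the pair does not end in a sink, it is a pair of the first kind in the original arena.

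Suppose that it ends in the sink $(p,y',e)$. Cut both paths just after $e$ and read them in the original arena. Just before $e$ their gap is $O(\ell)$, since afterwards the tangent arena changes only the clock, by at most $\ell$. By Lemma 1(3), the gap after $e$ is still $O(\ell)$. The endpoint of $u$ is $(0,(1+b)\ell)$-aligned with $y'_e\in L_{p'}$, so its $D$-value is at most $(1+b)\ell$.

The implicit constants depend only on the arena. A sufficiently large computable multiple $a$ of $N_0\kappa^{|\mathcal H|}$ therefore works. ∎

### 3.3. Proof of Proposition 1

We argue by contradiction. A minimization shows that, near the subspaces $L_p$, the outcomes of $\sigma$ and $\tau$ are separated by a linear form. Plays that stay together therefore cannot approach these subspaces, and Lemma 3 can be applied to them again and again. We use this freedom to change their relative scale until it equals $\alpha/\beta$.

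The statement is symmetric in the players, and we may divide $\alpha,\beta,x,n$ by $\max(\alpha,\beta)$. So assume $\beta=1$, and write $d(u,v)=\alpha|u|+|v|$.

Let $|\cdot|$ denote the Euclidean norm on $\mathbb R^r$. Choose a rational $c\ge1$ with $\|\iota_pz\|\le c|z|$ and $|\pi_px|\le c\|x\|$ for all $p$. Put
$$C=(1+c)^2,\quad K=3C,\quad \eta=\frac{\varepsilon}{2c},\quad \rho=\frac{\eta}{4C},\quad\theta=\frac\rho4,$$
and take $a$ from Lemma 3. At the end of Step 6 we fix a number $\Gamma\ge2$ that depends only on $B,c,\varepsilon,k,|Q|$. Let $H=\Gamma^{2|Q|+1}a$, and choose $N$ so that
$$\varepsilon N\ge2H+9a/\eta+4a,\qquad a\eta N\ge(cBH)^2.$$

**Step 1: minimizing a potential.** Over the matched pairs with $d(u,v)\le n$ and all $z\in\mathbb R^r$, minimize
$$\Phi(u,v,z)=\|F_u^\alpha(x)-F_v(x)-\iota z\|+\frac{|z|^2}{\eta n}-\eta\,d(u,v).$$
There are finitely many such pairs, so the minimum is attained. It is at most $0$, as the empty paths show. At a minimizer, the first term and $|z|$ are therefore at most $\eta n$, and the gap is at most $(1+c)\eta n\le\varepsilon n$.

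If $d(u,v)\ge(1-\varepsilon)n$, we are done. Assume otherwise.

Put $x_1=F_u^\alpha(x)$ and $g(\zeta)=2\langle z,\zeta\rangle/(\eta n)$, so that $|g(\zeta)|\le2|\zeta|$. Replace $\sigma$ and $\tau$ by their residuals after $u$ and $v$. Compare the minimum with the value of $\Phi$ at an extended pair and at $z+\zeta$. By symmetry and nonexpansiveness, every matched pair of the residuals with $d(u,v)\le\varepsilon n$ satisfies
$$\eta\,d(u,v)\le\|F_u^\alpha(x_1)-F_v(x_1)-\iota\zeta\|+g(\zeta)+\frac{|\zeta|^2}{\eta n}\qquad\text{for all }\zeta.\tag{1}$$

**Step 2: moving to the origin.** Apply Lemma 3 at $x_1$ with $T=3a/\eta$. The clock gives $d(u,v)\le3(T+a)+a\le\varepsilon n$ for the resulting pair. Then (1) with $\zeta=0$ gives $\eta|v|\le\theta|v|+a$, so $|v|\le2a/\eta<T$.

Hence $D(F_u^\alpha(x_1))\le a$, and the gap is at most $2a$. The two endpoints are thus within $a$ and $3a$ of one point $\iota\xi$.

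Pass to the residuals once more, and write $P(u)=F_u(0)$. From $\iota\xi$, paths $u$ and $v$ lead to $\alpha P(u)+\iota\xi$ and $P(v)+\iota\xi$. By (1) and the choice of $N$,
$$\eta\,d(u,v)\le\|\alpha P(u)-P(v)-\iota\zeta\|+g(\zeta)+5a\tag{2}$$
for all matched pairs with $d(u,v)\le2H$ and all $|\zeta|\le cBH$.

**Step 3: separating the players.** For $s>0$, let $Q_\sigma(s)$ be the set of last vertices of the paths $u\in\sigma$ with $\alpha|u|\le s$. Let $Q_\tau(s)$ be the set of last vertices of the paths $v\in\tau$ with $|v|\le s$. Both sets increase with $s$. Hence there is $s=\Gamma^ja$ with $0\le j\le2|Q|$ such that
$$Q_\sigma(s)=Q_\sigma(\Gamma s),\qquad Q_\tau(s)=Q_\tau(\Gamma s).$$
Let $Q_0$ be the intersection of these two sets. It contains the starting vertex.

At a vertex $p$, write $g(x')$ for $g(\pi_px')$ when $x'\in\mathbb R^k$. Note that
$$D(x')+|g(x')|\le C\|x'\|.$$

Let $u\in\sigma$ end in $Q_0$, with $\alpha|u|\le\Gamma s$. Match it with a path of $\tau$ of length at most $s$, and apply (2) with $\zeta=\pi(\alpha P(u))$. We obtain
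$$\eta\alpha|u|\le D(\alpha P(u))+g(\alpha P(u))+6Bs.\tag{3}$$
Similarly, let $v\in\tau$ end in $Q_0$, with $|v|\le\Gamma s$. Taking $\zeta=-\pi P(v)$ gives
$$\eta|v|\le D(P(v))-g(P(v))+6Bs.\tag{4}$$

**Step 4: choosing a base path for Eve.** The error $6Bs$ in (3) is too large at Eve's own scale, since $\alpha$ may be tiny. We remove it by a second minimization. Among the paths allowed in (3), let $u_0$ minimize
$$\Psi(u)=K\,D(P(u))+g(P(u)).$$
Put $y_0=P(u_0)-\iota\pi P(u_0)$ and $h=\|y_0\|$. The empty path shows that $\Psi(u_0)\le0$. By (3),
$$\alpha|u_0|\le6Bs/\eta,\qquad\alpha h\le6Bs.$$

For $u_0u\in\sigma$, put $Y(u)=F_u(y_0)$. Then $P(u_0u)=Y(u)+\iota\pi P(u_0)$. If $u_0u$ ends in $Q_0$ and $\alpha|u_0u|\le\Gamma s$, minimality gives
$$Kh\le K\,D(Y(u))+g(Y(u)).\tag{5}$$

**Step 5: extending a pair of plays.** Put
$$S=(4C+8)Bs,\qquad\gamma_0=\min(1,S/h),$$
with $\gamma_0=1$ if $h=0$. Then $\gamma_0\ge\alpha$.

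A *triple* $(u,v,\gamma)$ consists of a matched pair $(u_0u,v)$ and a number $\gamma\in[\alpha,\gamma_0]$. Its *gap* is $E=\|\gamma Y(u)-P(v)\|$.

Every triple below satisfies
$$|v|\le\Gamma s,\qquad\alpha|u_0u|\le\Gamma s,\tag{6}$$
as we check at the end of Step 6. In particular, it ends in $Q_0$. Adding $\gamma$ times (5) to (4) gives
$$K\gamma h+\eta|v|\le(K+1)D(\gamma Y(u))+CE+6Bs.\tag{7}$$

*Claim.* Suppose that a triple satisfies
$$CE+S\le K\gamma h+\eta|v|.\tag{8}$$
Then, for $T\ge|v|$ and as long as (6) holds, it extends to a triple $(uu',vv',\gamma)$ with $T\le|vv'|\le T+a$ and gap at most $E+\theta|v'|+a$.

To prove this, apply Lemma 3 to the residual strategies at the point $\gamma Y(u)$, with scales $\gamma$ and $1$ and with duration $T-|v|$. The gap bound follows. It remains to exclude $D(\gamma Y(uu'))\le a$. In that case, (7) for the extended triple and $C\theta\le\eta$ would give
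$$K\gamma h+\eta|v|\le CE+(K+1+C)a+6Bs<CE+S.$$
This contradicts (8) and proves the claim.

Let $\ell_0=6S/\rho$. Call a triple *good* if $|v|\ge\ell_0$ and $E\le\rho|v|$. Call it *very good* if moreover $E\le\rho|v|/2$.

There is a good triple with $|v|\le2\ell_0$. To find it, take $v_0\in\tau$ of length at most $s$ that ends where $u_0$ ends.

- If $h\ge S$, use the empty path $u$, the path $v=v_0$, and $\gamma=\gamma_0$. Here $\gamma h=S$.
- If $h<S$, let $u$ be a common path of length $\lceil KS/\eta\rceil$ of the residuals after $u_0$ and $v_0$. Use the triple $(u,v_0u,1)$.

In both cases $E\le2S$, $|v|\le\ell_0$, and (8) holds. Extending with $T=\ell_0$ gives a gap of at most $3S+\theta|v|\le\rho|v|$, as required.

Every good triple satisfies (8). Extending it with any $T\ge8|v|$ gives a very good triple whose second path has length in $[T,9T/8]$. Indeed, the new gap is at most $\rho(\frac18+\frac14+\frac1{48})$ times the new length.

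**Step 6: changing the scale.** Each of the following operations turns a very good triple into a good one, provided that the new $\gamma$ is at least $\alpha$.

- *Adjusting.* Multiply $\gamma$ by a factor in $[1-\rho/(4B),1]$. Since $\|\gamma Y(u)\|\le2B|v|$, the gap grows by at most $\rho|v|/2$.
- *Splicing.* Let $v^*\in\tau$ have the same last vertex as $v$, with $\ell_0\le|v^*|\le|v|$ and
 $$\bigl\|P(v^*)/|v^*|-P(v)/|v|\bigr\|\le\rho/2.$$
 Replace $v$ by $v^*$ and $\gamma$ by $\gamma|v^*|/|v|$. The new gap is at most $\rho|v^*|$.

Partition the ball of radius $B$ into at most $(8B/\rho+1)^k$ sets of diameter at most $\rho/2$. The *type* of a nonempty path $v$ consists of its last vertex and the set containing $P(v)/|v|$. Let $R$ bound the number of types. By the pigeonhole principle, there is $\ell_1=2\cdot9^j\ell_0$ with $0\le j\le R$ such that every type realized in $\tau$ at a length in $[\ell_0,9\ell_1]$ is also realized at a length in $[\ell_0,\ell_1]$.

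Start from a good triple with $|v|\le\ell_1$. Extend it with $T=8\ell_1$, and splice with a path of the same type and of length in $[\ell_0,\ell_1]$. This multiplies $\gamma$ by a factor between $\ell_0/(9\ell_1)$ and $1/8$, and restores $|v|\le\ell_1$.

Repeat until the next splice would make $\gamma$ smaller than $\alpha$. At that point we have a very good triple with
$$\alpha\le\gamma<9\alpha\ell_1/\ell_0.$$
Now alternate adjusting and extending with $T=8|v|$. After at most
$$J=\left\lceil\frac{4B}{\rho}\ln\frac{9\ell_1}{\ell_0}\right\rceil$$
adjustments, we reach a good triple with $\gamma=\alpha$.

We can now check (6). Every triple considered has $|v|\le9^{J+1}\ell_1$ and $E\le3S+|v|$, including the triples supplied by Lemma 3 in the proof of the claim. The clock gives $\gamma|u|\le|v|+E+\gamma h$, and so
$$\alpha|u_0u|\le6Bs/\eta+2|v|+4S.$$
These bounds are at most $s$ times a computable number that depends only on $B,c,\varepsilon,k,|Q|$. We take $\Gamma$ to be that number. In particular, the number of splices does not affect $\Gamma$.

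Finally, apply (2) to the matched pair $(u_0u,v)$ of the last triple, with $\zeta=\alpha\pi P(u_0)$. The norm in (2) is the gap of the triple, and $g(\zeta)\le\alpha\Psi(u_0)\le0$. Hence
$$\eta|v|\le\rho|v|+5a\le2\rho|v|,$$
which contradicts $2\rho<\eta$. This completes the induction. ∎

For a fixed arena, $J=O(\varepsilon^{-k-1})$, and each level of the induction changes the precision only by a constant factor. Thus one can take $\log N=O(\varepsilon^{-k-1})$.

### 3.4. The rescaling theorem

For $Z\subseteq Q\times\mathbb R^k$, let $nZ=\{(p,nx):(p,x)\in Z\}$. Configurations at different vertices are at infinite distance. A play stays in a set *for $T$ steps* if every configuration reached in at most $T$ steps lies in it.

**Theorem 1.** *Given an arena and a rational $\varepsilon>0$, one can compute an integer $N$ with the following property. Let $m,n\ge N$ be real, let $(q,x)$ be a configuration, and let $Z\subseteq Q\times\mathbb R^k$. If Eve can keep the play from $(q,mx)$ in $mZ$ for $2m$ steps, then she can keep the play from $(q,nx)$ within distance $\varepsilon n$ of $nZ$ for $n$ steps.*

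*Proof.* We give Adam the power to stop. For each vertex $p$, add a vertex $p^\circ$ of Adam and a sink $p^\bot$. Redirect the edges entering $p$ to $p^\circ$, and add edges from $p^\circ$ to $p$ and to $p^\bot$, with a loop at $p^\bot$. The new edges leave the old coordinates unchanged. Add a new clock, and start in $q^\circ$.

Let $N\ge2$ be an integer threshold from Proposition 1 for this arena, at precision $\min(\varepsilon/6,1/100)$.

Eve's given strategy yields a strategy $\sigma$ whose paths of length at most $4m$ end over points of $mZ$. Suppose that the conclusion fails. Games of finite duration are determined, so Adam can force a configuration at distance greater than $\varepsilon n$ from $nZ$ within $n$ steps, and then stop. This gives a strategy $\tau$ whose paths of length at least $2n+1$ all end in a sink over such a configuration.

Apply Proposition 1 with $\alpha=N/m$, $\beta=N/n$, starting point $Nx$, and total duration $6N$. By the new clock, both $\alpha|u|$ and $\beta|v|$ lie in $[2.9N,3.1N]$. Hence $|u|\le4m$ and $|v|\ge2n+1$. The gap is at most $\varepsilon N$, so in the old coordinates
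$$\|F_u(mx)/m-F_v(nx)/n\|\le\varepsilon.$$
The two paths end in the same sink. The first point lies in $Z$, while the second is at distance greater than $\varepsilon$ from $Z$. This is a contradiction. ∎

## 4. Approximate synthesis and comparison

Fix a CRA $\mathcal A$ with bounded flow and divided states. Let $f_q$ be obtained from $\mu(q)$ by replacing every constant by $0$. Then $f_q(\lambda x)=\lambda f_q(x)$ for $\lambda\ge0$. We can compute $L\ge1$ such that
$$|\mu(q)(x)-f_q(x)|\le L,\qquad|f_q(x)-f_q(x')|\le L\|x-x'\|.$$
Put $R=B+\|x_0\|$. For nonempty $w$, the *normalized configuration* $F_w(x_0)/|w|$ lies in the polytope
$$\mathcal P=\{x:t(x)=1,\ \|x\|\le R\}.$$

### 4.1. Computing the values

**Theorem 2.** *Given a CRA $\mathcal A$ with bounded flow, a division of its states, and a rational $\delta>0$, one can compute $\operatorname{val}(\mathcal A)$ within $\delta$, together with a program for a strategy of Eve that guarantees $\operatorname{val}(\mathcal A)-\delta$.*

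*Proof.* Let $0<\varepsilon\le1/36$ be rational, and take $N\ge4$ from Theorem 1. Choose a finite set $G$ of rational points of $\mathcal P$ such that every point of $\mathcal P$ is within $\varepsilon$ of $G$. For nonempty $W\subseteq Q\times G$, put
$$\widehat W=\{(q,\lambda x):(q,x)\in W,\ \lambda\ge0\},\qquad\nu(W)=\min_{(q,x)\in W}f_q(x).$$
Call $W$ *viable* if:

- (a) from $q_0$, Eve can force a visit to a state occurring in $W$;
- (b) for every $(q,x)\in W$, Eve can keep the play from $(q,Nx)$ within $8\varepsilon N$ of $\widehat W$ for $2N$ steps.

Viability is decidable. Both conditions are finite games, and distances to $\widehat W$ are computed by linear programming. We show that the largest $\nu(W)$ over viable sets approximates the value.

*Every strategy gives a viable set.* Fix a strategy $\sigma$. Let $W$ consist of the points of $Q\times G$ that are within $\varepsilon$ of the normalized configurations of infinitely many $w\in\sigma$. Every sufficiently long $w\in\sigma$ has its normalized configuration within $\varepsilon$ of $W$. In particular, $W$ is nonempty and satisfies (a).

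Let $(q,x)\in W$, and choose a sufficiently long $w\in\sigma$ witnessing this. Put $m=2|w|$. From $(q,mx/2)$, Eve follows the residual of $\sigma$ after $w$. For $2m$ steps this play is within $\varepsilon|w|$ of the real one, which is within $5\varepsilon|w|$ of $\widehat W$. She therefore stays within $3\varepsilon m$ of $\widehat W$.

Apply Theorem 1 to the point $x/2$ and the closed $3\varepsilon$-neighbourhood of $\widehat W$, with $n=2N$. This gives (b).

Each point of $W$ is approached by infinitely many paths of $\sigma$. Hence $\sigma$ guarantees at most $\nu(W)+L\varepsilon$.

*Every viable set gives a strategy.* Let $W$ be viable. Apply Theorem 1 with $m=N$ to (b). For all $(q,x)\in W$ and $n\ge N$, Eve can then keep the play from $(q,nx)$ within $9\varepsilon n$ of $\widehat W$ for $n$ steps.

Eve first forces a visit to a state of $W$. She then plays in phases $j=1,2,\dots$ At the start of phase $j$ she pretends to be in a configuration $(q_j,n_jx_j)$ with $(q_j,x_j)\in W$, where $q_j$ is the true state and $n_1=N$. She plays the above strategy for $\lfloor n_j\rfloor$ steps. She then replaces her imagined configuration by a nearest point $(q_{j+1},n_{j+1}x_{j+1})$ of $\widehat W$. Comparing clocks gives
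$$\tfrac32n_j\le n_{j+1}\le\tfrac94n_j.$$

Each replacement moves the imagined point by at most $9\varepsilon n_j$. During phase $j$, the true configuration is therefore at distance at most
$$O(1)+9\varepsilon\sum_{i\le j}n_i\le O(1)+27\varepsilon n_j$$
from $\widehat W$. For $j\ge2$, the word $w$ read so far has length at least $n_j/3$. So this distance is some $\Delta\le81\varepsilon|w|+O(1)$.

A nearest point $(q,\lambda x)$ of $\widehat W$ has $|\lambda-|w||\le\Delta$, again by the clock. Since $|\nu(W)|\le LR$,
$$\mathcal A(w)\ge\nu(W)|w|-L(R+1)\Delta-L.$$
Eve thus guarantees $\nu(W)-81L(R+1)\varepsilon$. Her strategy is computable, because every phase is a finite game with rational data.

It remains to choose $\varepsilon$ with $82L(R+1)\varepsilon\le\delta$ and to take a viable set that maximizes $\nu$. ∎

**Corollary 1.** *For CRA with bounded flow, $\operatorname{mp}(\mathcal A)$ can be computed to any precision.*

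*Proof.* For $U\subseteq Q$ and $q\notin U$, let $\mathcal A_{U,q}$ be $\mathcal A$ started in $q$, with the states of $U$ made absorbing and given the output $LR\cdot t$. No play of $\mathcal A$ has a mean payoff above $LR$. We claim that
$$\operatorname{mp}(\mathcal A)=\max_{p_1,\dots,p_j}\ \min_{1\le i\le j}\ \operatorname{val}\bigl(\mathcal A_{\{p_1,\dots,p_{i-1}\},\,p_i}\bigr),$$
where the maximum is over sequences of distinct states with $p_j=q_0$. Theorem 2 then proves the corollary. Note that, by Lemma 1(1), changing the initial register values affects neither kind of value.

For the inequality $\ge$, Eve uses from $p_i$ a nearly optimal strategy for the $i$-th game. She switches strategy whenever the play enters an earlier state of the sequence. This happens fewer than $j$ times, and the last strategy determines the payoff.

For $\le$, let $\nu<\operatorname{mp}(\mathcal A)$, and let $\sigma$ ensure a mean payoff above $\nu$ on every play. Consider any $U$ with $q_0\notin U$. Some path $w\in\sigma$ avoiding $U$ has no proper extension $w'\in\sigma$ that avoids $U$ and satisfies $\mathcal A(w')<\nu|w'|$. Otherwise, we could build an infinite play of payoff at most $\nu$.

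If $w$ ends in $q$, the residual of $\sigma$ shows that $\operatorname{val}(\mathcal A_{U,q})\ge\nu$. Starting from $U=\emptyset$, add such states one at a time until $q_0$ is added. ∎

### 4.2. Containment and equivalence

**Corollary 2.** *Given CRA $\mathcal A_1,\mathcal A_2$ with bounded flow, put $f=\mathcal A_2-\mathcal A_1$. The numbers*
$$\inf_{|w|\ge1}\frac{f(w)}{|w|}\qquad\text{and}\qquad\lambda=\liminf_{|w|\to\infty}\frac{f(w)}{|w|}$$
*can be computed to any precision. Moreover, one algorithm decides exactly whether $\mathcal A_1\le\mathcal A_2$ on all instances with $\lambda\ne0$.*

*Proof.* Form the product automaton for $f$, and give all states to Adam. Its value is $\lambda$, so Theorem 2 applies.

Let $\varepsilon\le1/2$, take $N$ from Theorem 1, and let $m\ge\max(N,1/\varepsilon)$ be an integer. Apply that theorem with $x=0$ to the finite set $Z$ of configurations $F_{w'}(0)/m$ with $|w'|\le2m$. For every word $w$ with $|w|\ge m$, we obtain a word $w'$ that reaches the same state and satisfies
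$$\bigl\|F_w(0)/|w|-F_{w'}(0)/m\bigr\|\le\varepsilon.$$
The clock gives $(1-\varepsilon)m\le|w'|\le(1+\varepsilon)m$. Consequently,
$$\bigl|f(w)/|w|-f(w')/|w'|\bigr|\le L'\varepsilon,$$
where $L'$ is computable and independent of $\varepsilon$ and $m$. The infimum is therefore within $L'\varepsilon$ of the minimum over nonempty words of length at most $2m$.

For the last statement, run two searches in parallel. The first looks for a word with $f(w)<0$. The second looks for $\varepsilon,m$ as above such that $f(w)\ge0$ whenever $|w|\le m$, and $f(w)>L'\varepsilon|w|$ whenever $m/2\le|w|\le2m$. Success of the second search proves $f\ge0$. If $\lambda\ne0$, one of the two searches succeeds. ∎

Applying the corollary in both directions computes $\sup_{|w|\ge1}|\mathcal A_1(w)-\mathcal A_2(w)|/|w|$ to any precision. This solves approximate equivalence.

## 5. Undecidability without bounded flow

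A finitely generated infinite monoid of integer matrices contains a matrix with infinitely many powers [14]. Such a matrix thus occurs whenever bounded flow fails. We show that any one of them makes approximation impossible, even without an opponent.

**Theorem 3.** *Let $A$ be an integer square matrix with infinitely many distinct powers. Consider CRA in which Adam owns all states and every transition is either copyless or performs $y:=Ay$ on a fixed tuple $y$ of registers. There is $c_A>0$ such that it is undecidable whether $\operatorname{val}(\mathcal A)=0$ or $\operatorname{val}(\mathcal A)\ge c_A$, given that one of the two holds.*

*Proof.* The powers of $A$ are unbounded. So $A$ has an eigenvalue of modulus greater than $1$, or a Jordan block of size at least $2$ whose eigenvalue has modulus $1$. In either case, there are a coordinate vector $e_i$ and $0<c_A\le1$ such that $|A^je_i|_1\ge c_Aj$ for all large $j$.

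State reachability is undecidable for machines with integer counters, increments, decrements and zero tests [2]. We use the copyless simulation of these machines from the same paper. The CRA reads a sequence of instructions and follows the control graph. It stores each counter $c$ in two registers $r^+=c$ and $r^-=-c$. A zero test performs
$$z:=\max(z,r^+,r^-),\qquad r^+:=0,\qquad r^-:=0.$$
Starting from $z=0$, the register $z$ stays $0$ if all tests are legal, and is at least $1$ otherwise.

A register $p$ counts the letters read, and it is the output during this phase. On a violation of the control graph, the CRA enters a sink in which $p$ keeps counting.

In the target state, a new letter $\#$ performs $y:=ze_i$ and $z:=0$. Every later letter performs $y:=Ay$ and leaves $p$ unchanged. The output in this last phase is $p+|y|_1$.

All outputs are nonnegative. If the target is reachable, the output is constant along all extensions of some word, so the value is $0$. Otherwise $z\ge1$ whenever the last phase begins. Then $\mathcal A(w)\ge c_A|w|-O(1)$ for all $w$, and the value is at least $c_A$. ∎

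## 6. Conclusions and future work

The copyless restriction does not make equivalence decidable, but it does make CRA amenable to approximation. The property responsible is bounded flow, which copyless CRA share with tropical WA. Under this hypothesis, games on CRA can be rescaled, and their values can be computed to any precision.

Our algorithms are far from efficient. For a fixed automaton, the proof bounds the relative error of rescaling only by an inverse power of $\log n$. We do not know whether a polynomial rate holds, or what the exact complexity of approximating the values is.

Two extensions also remain open. The first is to allow discounting in copyless CRA, where the linear parts are bounded but generate an infinite monoid. The second is to allow random moves, where the exact matching of states in Proposition 1 needs a replacement.
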